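# Universality and the Apparent Exponent of Tunneling Percolation beyond the Effective Medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grimaldi and Balberg argued, within the effective medium approximation, that the large conductivity exponents of tunneling composites are only apparent. We prove two results for three-dimensional networks without that approximation. For hard spheres in the continuum, where geometry and resistance are correlated, tunneling between neighboring metallic spheres changes the conductivity by a factor that stays bounded up to the percolation threshold. It therefore cannot change the critical exponent. For their lattice model we obtain the local exponent at strong disorder in closed form, pointwise in the concentration. For point particles its peak is asymptotically 0.239 times the exponent of the one-dimensional theory.

---

The conductivity of a composite vanishes at the percolation threshold as $\sigma\propto(p-p_c)^t$. Universality predicts $t=t_0\approx2$ in three dimensions, but measured values reach about $t_0+10$ [1]. The usual discussion of such deviations goes back to Kogut and Straley [2]. Let $\sigma_0$ be the conductivity when all occupied bonds have unit conductance. If the conductances $g$ are drawn independently of the geometry, the variational principles give

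$$\sigma_0/\langle 1/g\rangle\le\sigma\le\langle g\rangle\,\sigma_0, \tag{1}$$

so that non-universality requires a divergent mean resistance. For spheres of diameter $b$ whose centers are a distance $r$ apart, tunneling gives

$$g(r)=e^{-(r-b)/d}, \tag{2}$$

where $d$ is the tunneling length. An exponential, "one-dimensional" law for $r$ with mean $a$ then predicts an exponent close to $\lambda=(a-b)/d$ when $\lambda$ is large [3]. Typical composites have $\lambda\approx50$.

Grimaldi and Balberg [1] placed the three-dimensional nearest-neighbor distribution [4] on the bonds of a cubic lattice and solved the effective medium equation numerically. The local exponent $t(p)=\partial\ln\sigma/\partial\ln(p-p_c)$ rose to a moderate peak and then returned to its universal value. This picture has since been supported by simulations on lattices [5] and in a continuum with a maximal tunneling distance [6], and it has been developed phenomenologically [7].

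Two gaps remain. First, Eq. (1) rests on an independence that is absent in the continuum, where a long bond lies next to a void that also shapes the connectivity. The rigorous work on such networks that we know of [8] concerns homogenization, moment bounds and non-degeneracy at fixed parameters. It gives no comparison that is uniform near the threshold. Second, critical path analysis [9] and its rigorous versions [10] determine $\ln\sigma$ to leading order in the disorder. Such estimates do not control the derivative $t(p)$.

In this letter we address both gaps. In each case the task is to show that rare local configurations dissipate little power. We do so by modifying a region and comparing the currents before and after. This requires no knowledge of critical behavior.

We write $\nabla_e w$ for the difference of $w$ across a bond $e$, and $\mathcal Lw(x)=\sum_y g_{xy}[w(x)-w(y)]$. Constants $c,C>0$ may change from line to line. Both proofs use an elementary fact.

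**Lemma 1.** *If $w$ vanishes outside a set $S$ of nodes of a finite network, then every bond satisfies $g_e|\nabla_ew|\le\sum_{x\in S}|\mathcal Lw(x)|$.*

*Proof.* Assume $\nabla_ew\ne0$ and choose $\theta\neq0$ strictly between the values of $w$ at the ends of $e$. Changing the sign of $w$ if needed, take $\theta>0$. Every bond leaving $\{w>\theta\}\subset S$ carries current outward, and $e$ is one of them. The total outflow is the sum of $\mathcal Lw$ over this set. ∎

We begin with the continuum. Take any Gibbs state of hard spheres in $\mathbb R^3$ with diameter $b>0$ and activity $z$. This means that, given the centers outside a bounded region, those inside form a Poisson process of intensity $z$ conditioned on no overlap. Each sphere is independently metallic with probability $p$ and insulating otherwise.

Two spheres are neighbors if their Voronoi cells touch. Equivalently, some open ball free of centers, called a *witness*, has both centers on its boundary. Metallic neighbors are joined by a bond of conductance $g(r)$, where $g$ is non-increasing and $0<g\le1$. There is no cutoff on $r$.

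Let $Q=[0,L]^3$. Let $D$ be the minimum of $\sum_e g_e(\nabla_eU)^2$, summed over bonds with an end in $Q$, among potentials with $U(x)=x_1$ outside $Q$. Put $\sigma=\limsup_{L\to\infty}L^{-3}\langle D\rangle$, and define $D_0$ and $\sigma_0$ in the same way with $g\equiv1$.

**Theorem 1.** *There are absolute constants $c,C$ such that, for all $z>0$ and $0<p\le1$,*

$$\sigma_0(p)/A\le\sigma(p)\le\sigma_0(p), \tag{3}$$

$$A=\frac1{g(10b)}+C\sum_{R=4,8,16,\dots}\frac{R^{35}\,(1+zb^3p)^{-cR^3}}{g(5Rb)}. \tag{4}$$

*For the tunneling law (2), $\ln A\le C'[1+(b/d)^{3/2}]$, where $C'$ depends only on a lower bound for $zb^3p$.*

Thus $\sigma$ and $\sigma_0$ have the same threshold. If $\sigma_0$ vanishes at $p_c>0$ with exponent $t_0$, then so does $\sigma$, for every $d>0$.

*Proof.* The upper bound follows from $g\le1$. For the lower bound set $b=1$, let $L\ge1$, and let $V$ be the minimizer for $D_0$. We shall bound

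$$W=\sum_e(\nabla_eV)^2/g_e,$$

summed over bonds with an end in $Q$.

*Filling a void.* Call an open ball $B(k,R)$ *standard* if $k\in\mathbb Z^3$ and $R\in\{4,8,16,\dots\}$, and *vacant* if it contains no center. Let $M$ be an event on which $B(k,R)$ is vacant, and let $\Phi\ge0$ be a function of the configuration $\omega$. The Gibbs property in $B(k,R-1)$ gives

$$\langle\Phi\rangle\ge\sum_{n\ge0}\frac{(zp)^n}{n!}\int dZ\,\big\langle 1_M(\omega)\,\Phi(\omega\cup Z)\big\rangle, \tag{5}$$

where $Z$ runs over non-overlapping $n$-tuples of metallic centers in $B(k,R-1)$. That ball contains at least $cR^3$ unit cubes at mutual distance at least 1. Allowing at most one center in each cube, we get

$$\Xi_R:=\sum_{n\ge0}\frac{(zp)^n}{n!}\int dZ\ \ge\ (1+zp)^{cR^3}. \tag{6}$$

Taking $\Phi=1$ shows that a standard ball is vacant with probability at most $1/\Xi_R$.

*Assigning voids to long bonds.* A vacant ball of radius $\rho\ge5$ contains a standard ball whose radius is the largest power of 2 not exceeding $\rho-1$ and whose center is within distance 1 of its own.

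Call a vacant standard ball $B(k,R)$ *maximal* if no vacant standard ball $B(k',R')$ has $R'>R$ and $|k'-k|\le10R'$. By the preceding remark, every vacant ball that meets a maximal $B(k,R)$ has radius less than $2R+1$. It therefore lies in $B(k,6R)$.

Let $e$ be a bond of length at least 10. Its witness contains a standard ball $B(k_1,R_1)$ with $e\subset B(k_1,3R_1)$ and $|e|\le5R_1$. While the current ball is not maximal, pass to a larger one that violates maximality. The radius at least doubles at each step, so a ball of radius $R$ in this chain has its center within $20R$ of $k_1$. By Eq. (6) and the Borel–Cantelli lemma, the chain stops almost surely.

Hence there is a maximal ball $B(k,R)$ with $e\subset B(k,23R)$ and $|e|\le5R$. Together with Eq. (6) this also gives $\langle D_0\rangle\le\langle\sum_e|e|^2\rangle=O(L^3)$.

*Comparing currents.* Fix $k$ and $R$, and let $M$ be the event that $B(k,R)$ is vacant and maximal. Let $\Phi$ be the sum of $(\nabla_eV)^2$ over all bonds in $B(k,23R)$, including those outside $Q$. We claim that

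$$\Phi(\omega)\le CR^{24}\,\Phi(\omega\cup Z)\qquad\text{for all }\omega\in M\text{ and all }Z. \tag{7}$$

Inserting $Z$ destroys some bonds and creates others, and each created bond has an end in $Z$. A witness of a destroyed or created bond is vacant in $\omega$ and meets $B(k,R)$. So all these bonds lie in $B(k,6R)$.

The ends of a destroyed bond remain joined by a path of created bonds. This follows from a standard property of Delaunay graphs: two centers $x,y$ on the boundary of a ball are joined by a chain of neighbors whose intermediate members lie inside it. To see this, suppose the ball contains a center $v$. Shrink the ball toward $x$, and separately toward $y$, until $v$ lies on the boundary, and use induction on the number of interior centers. In the old witness of a destroyed bond, all interior centers belong to $Z$ and are metallic.

Let $V'$ be the unit-conductance minimizer for $\omega\cup Z$, and put $\Phi'=\Phi(\omega\cup Z)$. Let $N\le CR^3$ be the number of centers of $\omega\cup Z$ in $B(k,23R)$. The sum $T$ of $|\nabla V'|$ over created bonds is at most $N\sqrt{\Phi'}$. By the path property, $|\nabla V'|\le T$ across each destroyed bond.

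Now regard $w=V'-V$ as a function on the old network. It vanishes outside $Q$. At old nodes in $Q$ we have $\mathcal Lw=(\mathcal L-\mathcal L')V'$, where $\mathcal L$ and $\mathcal L'$ are the old and new unit Laplacians. Only destroyed and created bonds contribute, so $\sum_{x\in Q}|\mathcal Lw(x)|\le(N^2+1)T$. For every old bond in $B(k,23R)$, Lemma 1 then gives

$$|\nabla_eV|\le|\nabla_eV'|+(N^2+1)T\le3N^3\sqrt{\Phi'}.$$

Squaring and summing over at most $N^2$ bonds proves Eq. (7).

*Summation.* Equations (5) and (7) yield $\langle1_M\Phi\rangle\le CR^{24}\langle\Phi\rangle/\Xi_R$. We sum this over all $k$ within $23R$ of $Q$. Each bond is counted at most $CR^3$ times, and the bonds with an end in $Q$ contribute $D_0$. The other bonds lie within $46R$ of $Q$. There are at most $CR^6L^2$ of them, each with $(\nabla_eV)^2\le CR^2$.

A long bond assigned to radius $R$ has $g_e\ge g(5R)$, and a bond shorter than 10 has $g_e\ge g(10)$. Therefore

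$$\langle W\rangle\le A\,\big(\langle D_0\rangle+L^2\big). \tag{8}$$

Let $U$ be the minimizer for $D$. Since $V$ is harmonic in $Q$ and equals $U$ outside, $D_0=\sum_e\nabla_eV\,\nabla_eU\le\sqrt{WD}$. Hence $\langle D_0\rangle^2\le\langle W\rangle\langle D\rangle$, and Eq. (8) gives

$$\langle D\rangle\ge(\langle D_0\rangle-L^2)/A.$$

This proves Eq. (3). The bound on $\ln A$ follows by maximizing $5R/d-\tfrac12cR^3\ln(1+zp)$ over $R$. ∎

We turn now to the apparent exponent, in the lattice model of Ref. [1]. Each bond of the cubic lattice is independently occupied with probability $p$. An occupied bond has conductance $g=e^{-\lambda s}$, where the reduced gaps $s=(r-b)/(a-b)$ are independent with distribution function $F$.

We assume that $F(0)=0$, that $F'$ is continuous and positive on $(0,\infty)$, that $F/F'$ is bounded near 0, and that $1-F(s)\le Ce^{-cs}$. All the distributions considered in Ref. [1] satisfy these conditions.

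We work on a torus of side $L$, extended periodically to $\mathbb Z^3$. Let $V$ minimize the power $D=\sum_eg_e(\nabla_eV)^2$ on the torus among potentials for which $V(x)-x_1$ is periodic. Put

$$\sigma_L=L^{-3}\langle D\rangle,\qquad t_L(p)=(p-p_c)\,\partial_p\ln\sigma_L,$$

where $p_c$ is the bond percolation threshold of $\mathbb Z^3$.

**Theorem 2.** *For every closed interval $I\subset(p_c,1)$,*

$$\lim_{\lambda\to\infty}\ \limsup_{L\to\infty}\ \sup_{p\in I}\left|\frac{t_L(p)}{\lambda}-\tau(p)\right|=0, \tag{9}$$

*where*

$$\tau(p)=\frac{F(s_c)\,[1-F(s_c)]}{F'(s_c)},\qquad F(s_c)=\frac{p_c}{p}. \tag{10}$$

The volume goes to infinity first, so the estimate passes to all difference quotients of $\ln\sigma$ in the bulk. Equation (10) is what formal differentiation of the critical path estimate $\sigma\approx e^{-\lambda s_c}$ [9] suggests. The new point is that it holds at every $p$ in the actual network. We prove this by showing that the dissipation is exponentially concentrated on gaps near $s_c$.

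Give the bonds independent uniform labels $u_e\in(0,1)$. A bond is occupied if $u_e<p$, and then $s_e=F^{-1}(u_e/p)$. Each $g_e$ is absolutely continuous in $p$, with $\partial_pg_e=(\lambda/p)\,g_e\,F(s_e)/F'(s_e)$ when $e$ is occupied. Also $\partial D/\partial g_e=(\nabla_eV)^2$. For almost every $p$ we therefore have the sum rule

$$t_L(p)=\lambda\Big(1-\frac{p_c}{p}\Big)\int\frac{F(s)}{F'(s)}\,\mu(ds), \tag{11}$$

where $\mu(ds)$ is the fraction of the mean power dissipated in bonds with gap in $ds$. Since $\sigma_L$ is a polynomial in $p$, bounds on $t_L$ for almost every $p$ suffice.

Fix $\delta>0$ with $0<p_c-2\delta$ and $p_c+2\delta<\min I$. Put $q_\pm=p_c\pm\delta$ and $s_j=F^{-1}[(p_c+j\delta)/p]$ for $|j|\le2$. From here on, constants may depend on $F$, $I$ and $\delta$, but not on $\lambda$, $L$ or $p\in I$.

Distances are taken in the maximum norm. Let $\Lambda_k(x)$ be the cube of radius $k$ about $x$, with $\Lambda_k=\Lambda_k(0)$. Let $\mathcal E(B)$ be the power dissipated in the bonds of a set $B$. Translation invariance gives $\langle\mathcal E(\Lambda_k)\rangle\le(2k+1)^3\sigma_L$.

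A bond is *$q$-open* if $u_e\le q$. At a given scale $m$, a site is *$q$-large* if a $q$-open path joins it to a site at distance $m$. A site $x$ is *regular* if the following four conditions hold.

1. $\Lambda_m(x)$ contains a $q_+$-large site.
2. Any two $q$-large sites of $\Lambda_{2m}(x)$ are joined by a $q$-open path in $\Lambda_{4m}(x)$. This is required for $q=q_+$, for $q=p$, and for $q=u_f$ whenever $f$ is a bond at $x$ with $u_f>q_+$.
3. $x$ is not $q_-$-large.
4. Every occupied bond at $x$ has $s\le m$.

Regularity depends only on the bonds in $\Lambda_{4m}(x)$. For $10m\le L$ it fails with probability at most $Ce^{-cm}$, by two known results.

First, for $q<p_c$ the cluster radius has an exponential tail [11]. This gives condition 3.

Second, uniformly in $q\ge q_+$, a cube of radius $N$ has a $q$-open cluster crossing it in all directions except with probability $Ce^{-cN}$. The probability that it has such a cluster and another one of diameter at least $m$ is at most $CN^6e^{-cm}$ [11,12]. This gives conditions 1 and 2 at fixed $q$. For $q=u_f$ we condition on $u_f$. This only forces $f$ to be $q$-open, at the cost of a factor at most $1/q_+$.

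Condition 4 follows from the tail of $F$.

The next lemma shows that the strong bonds pin the potential, however widely the other conductances are spread. It uses Widman's hole-filling argument [13], with a cutoff adapted to the labels.

**Lemma 2.** *Let $m\ge\lambda$ exceed a suitable absolute constant, and put $n=m^{10}$. Suppose that $x$ is $p$-large and that every site of $B=\Lambda_n(x)$ is regular. Then $V(x)$ lies within $\mathcal E(B)^{1/2}$ of the interval spanned by the values of $V$ at the $q_+$-large sites of $B$.*

*Proof.* Let $V^*$ be the largest of these values and put $\phi=\max(V-V^*,0)$. Then $\phi\,\mathcal L\phi\le0$ everywhere. Write $\mathcal E_\phi$ for the power computed with $\phi$, so that $\mathcal E_\phi\le\mathcal E$.

Call an occupied bond $f$ *trapped* if one of its ends is not $u_f$-large. A connected set of trapped bonds has diameter less than $2m$. Indeed, any finite connected subset lies in the $u_f$-open cluster of its member $f$ with the largest label.

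If $f=yy'$ is occupied and not trapped, and $\Lambda_{4m}(y)\subset B$, then

$$g_f\,\phi(y)\phi(y')\le(9m)^3\,\mathcal E_\phi(\Lambda_{4m}(y)). \tag{12}$$

For $u_f\le q_+$ this holds because $\phi(y)=0$. For $u_f>q_+$, conditions 1 and 2 join both $y$ and $y'$ to a zero of $\phi$ inside $\Lambda_{4m}(y)$. The paths have at most $(9m)^3$ bonds, all of conductance at least $g_f$, so Cauchy–Schwarz gives Eq. (12).

Put $\epsilon_j=\mathcal E_\phi(\Lambda_j(x))$ and suppose $j+12m\le n$. Let $S$ consist of $\Lambda_{j+6m}(x)$ and all sites joined to it by trapped bonds. Then $S\subset\Lambda_{j+8m}(x)$, and no trapped bond leaves $S$. Summing $\phi\,\mathcal L\phi\le0$ over $S$ and applying Eq. (12) gives

$$\epsilon_j\le\mathcal E_\phi(S)\le\sum_{y\in S,\ y'\notin S}g_{yy'}\,\phi(y)\phi(y')\le6(9m)^6\,(\epsilon_{j+12m}-\epsilon_j).$$

The last step uses that each cube $\Lambda_{4m}(y)$ involved lies in $\Lambda_{j+12m}(x)\setminus\Lambda_j(x)$, and that a bond belongs to at most $(9m)^3$ such cubes.

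Thus $\epsilon_j\le(1-cm^{-6})\,\epsilon_{j+12m}$ with an absolute $c$. About $m^9/12$ iterations give $\epsilon_{4m}\le e^{-cm^3}\mathcal E(B)$.

Finally, conditions 1, 2 and 4 join $x$ to a zero of $\phi$ inside $\Lambda_{4m}(x)$ by bonds of conductance at least $e^{-\lambda m}\ge e^{-m^2}$. Hence

$$\phi(x)^2\le(9m)^3e^{m^2-cm^3}\mathcal E(B)\le\mathcal E(B).$$

The same argument applies to $-V$. ∎

For a bond $e$ at the origin, occupied or not, put $Y_e=(\nabla_eV)^2$ if its ends are joined by occupied bonds on the torus, and $Y_e=0$ otherwise.

Call the scale $m$ *good* if all sites of the shell $2n\le|x|\le4n$ are regular, where $n=m^{10}$. This event depends only on bonds that lie in $\Lambda_{5n}$ and not in $\Lambda_n$.

**Lemma 3.** *Let $m$ be as in Lemma 2, with $11n\le L$. If $m$ is good, then*

$$Y_e\le Cn^3e^{\lambda s_1}\,\mathcal E(\Lambda_{5n}). \tag{13}$$

*If primes refer to any configuration obtained by changing the labels in $\Lambda_n$, then also*

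$$Y_e\le Cn^{15}e^{3\lambda s_1}\,\mathcal E'(\Lambda_{5n}). \tag{14}$$

*Proof.* Apply conditions 1 and 2 along a chain of adjacent sites of the shell. This joins any two $q_+$-large sites of the shell by a $q_+$-open path in $\Lambda_{5n}$, whose conductances are all at least $e^{-\lambda s_1}$.

Let $J$ be the interval spanned by $V$ on these sites, enlarged on each side by $\mathcal E(\Lambda_{5n})^{1/2}$. Its length satisfies

$$\mathcal E(\Lambda_{5n})\le|J|^2\le Cn^3e^{\lambda s_1}\mathcal E(\Lambda_{5n}). \tag{15}$$

By Lemma 2, $V\in J$ at every $p$-large site with $|x|=3n$. By the maximum principle, $V\in J$ at every site of $\Lambda_n$ whose occupied cluster reaches that surface. On each remaining cluster that meets $\Lambda_n$, $V$ is an arbitrary constant, which we choose in $J$. Thus $V\in J$ throughout $\Lambda_n$. So $Y_e\le|J|^2$, which proves Eq. (13).

The scale is also good in the primed configuration, and we normalize $V'$ in the same way. The difference $w=V-V'$ is periodic. Testing Kirchhoff's law for both potentials against $w$ gives

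$$\sum_fg_f(\nabla_fw)^2=\sum_{f\subset\Lambda_n}(g'_f-g_f)\,\nabla_fw\,\nabla_fV'\le Cn^3(|J|+|J'|)|J'|.$$

We also have $\sum_{f\subset\Lambda_{5n}}g_f(\nabla_fV')^2\le\mathcal E'(\Lambda_{5n})+Cn^3|J'|^2\le Cn^3|J'|^2$. Since $V=V'+w$, it follows that

$$\mathcal E(\Lambda_{5n})\le Cn^3(|J|+|J'|)|J'|.$$

Inserting this in Eq. (15) gives $|J|\le Cn^6e^{\lambda s_1}|J'|$. Equation (15) for $J'$ now yields Eq. (14). ∎

*Proof of Theorem 2.* We first record two crude bounds.

The potential is a superposition of responses to unit electromotive forces in $L^3$ bonds. By the maximum principle, each response varies by at most 1 on a cluster. Hence $Y_e\le4L^6$.

For large $L$, all sites on the $x_1$ axis are regular at scale $\lfloor L/10\rfloor$ with probability at least $1/2$. Chaining as in Lemma 3 then produces a $q_+$-open cycle of at most $L^3$ bonds along which $V$ changes by at least $L$. Hence $\sigma_L\ge e^{-\lambda s_1}/(2L^4)$.

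*Irregular regions.* Take $\lambda$ large and set $m_j=2^j\lceil\lambda^2\rceil$ and $n_j=m_j^{10}$. Let $\Omega$ be the event that all sites of $\Lambda_{4n_0}$ are regular at scale $m_0$. Let $H_0$ be its complement, and for $j\ge1$ let $H_j$ be the event that $m_j$ is not good.

On $H_0$, let $j\ge1$ be the first index for which $m_j$ is good and $11n_j\le L$. Then $H_{j-1}$ occurs. This event has probability at most $Cn_j^3e^{-cm_j}$ and depends only on labels in $\Lambda_{n_j}$.

Redraw those labels independently. The new configuration has the original law and is independent of $H_{j-1}$. By Eq. (14), the contribution of this $j$ to $\langle Y_e1_{H_0}\rangle$ is at most

$$Cn_j^{21}\,e^{3\lambda s_1-cm_j}\,\sigma_L .$$

The sum over $j\ge1$ is at most $Ce^{-c\lambda^2}\sigma_L$.

The probability that no such $j$ exists is at most $CL^3\exp(-cL^{1/10})$. By the two crude bounds, its contribution is $o(\sigma_L)$ as $L\to\infty$, uniformly on $I$. Using Eq. (13) on $\Omega$, we conclude that for $L\ge L_0(\lambda)$

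$$\langle Y_e1_{H_0}\rangle\le Ce^{-c\lambda^2}\sigma_L,\qquad\langle Y_e\rangle\le C\lambda^{120}e^{\lambda s_1}\sigma_L. \tag{16}$$

*Weak bonds.* Suppose the rest of the network joins the ends of $e$, with effective conductance $G$. By Thévenin's theorem, the drop across $e$ is $G/(G+g_e)$ times its value when $e$ is empty. If the rest does not join them, $Y_e=0$. Therefore

$$\langle Y_e\mid s_e=s\rangle\le\langle Y_e\mid e\text{ empty}\rangle\le\frac{\langle Y_e\rangle}{1-p}.$$

The density of $\mu$ is $\sigma_L^{-1}pF'(s)e^{-\lambda s}\langle Y_e\mid s_e=s\rangle$, summed over the three bond directions. Equation (16) gives

$$\int_{s>s_2}\Big(1+\frac F{F'}\Big)d\mu\le C\lambda^{120}e^{\lambda s_1}\int_{s_2}^\infty(F'+F)\,e^{-\lambda s}\,ds\le C\lambda^{120}e^{-\lambda(s_2-s_1)}. \tag{17}$$

*Strong bonds.* Suppose that $s_e\le s_{-2}$ and that $\Omega$ occurs. By condition 3, the $q_-$-open cluster $S$ of $e$ lies in $\Lambda_{m_0}$. At most $Cm_0^3$ bonds leave $S$, each with conductance at most $e^{-\lambda s_{-1}}$. Lemma 1, applied to $V$ on the network induced on $S$, bounds the current in $e$ by the sum of the absolute currents in these bonds. Cauchy–Schwarz then gives

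$$g_eY_e\le Cm_0^3\,e^{-\lambda(s_{-1}-s_{-2})}\,\mathcal E(\Lambda_{m_0+1}).$$

On $H_0$ we use $g_eY_e\le Y_e$ and Eq. (16). Since $F/F'$ is bounded on $(0,s_{-2}]$,

$$\int_{s\le s_{-2}}\Big(1+\frac F{F'}\Big)d\mu\le C\lambda^{12}e^{-\lambda(s_{-1}-s_{-2})}+Ce^{-c\lambda^2}. \tag{18}$$

The differences $s_2-s_1$ and $s_{-1}-s_{-2}$ are bounded away from zero on $I$. So Eqs. (17) and (18) are both at most $Ce^{-c\lambda}$. Up to this error, the integral in Eq. (11) is an average of $F/F'$ over $[s_{-2},s_2]$.

Let $L\to\infty$, then $\lambda\to\infty$, then $\delta\to0$. The interval shrinks to $s_c$ uniformly on $I$, and $1-p_c/p=1-F(s_c)$. This proves Eq. (9). ∎

We can now compare with the earlier calculations and with experiment. For the one-dimensional law $F=1-e^{-s}$, Eq. (10) gives $\tau=p_c/p$. This tends to 1 at the threshold, in agreement with Ref. [3].

For point particles in three dimensions, $F=1-\exp\{-[\Gamma(4/3)s]^3\}$, and

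$$\tau(p)=\frac{1-e^{-y}}{3\,\Gamma(4/3)\,y^{2/3}},\qquad y=\ln\frac{p}{p-p_c}. \tag{19}$$

This function has a single maximum, at $y/(e^y-1)=2/3$, that is, at $y\approx0.763$. On any interval $I$ containing the corresponding concentration, the height and position of the peak therefore obey

$$\frac{t_{\max}}{\lambda}\to0.2386\ldots,\qquad\frac{p_{\max}}{p_c}\to1.874\ldots \tag{20}$$

The height does not involve $p_c$. The three-dimensional distribution thus lowers the one-dimensional prediction by a fixed factor of about 4.2, and the peak still grows linearly in $\lambda$. The observed limit of about 10 is not a bound of the model.

With $p_c\approx0.249$, Eq. (19) stays between 0.16 and 0.24 over the experimentally accessible range $p-p_c\ge0.01$. This agrees with the variation of about $\pm20\%$ found in Ref. [1]. For $\lambda=50$ the leading term lies between 8 and 12. These numbers are indicative only, since Theorem 2 gives no error bound at a specified $\lambda$.

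Theorem 1 limits how long such an excess can persist in the continuum. Between any two concentrations $p_c<p_1<p_2$, the log-log slopes of the chords of $\sigma$ and $\sigma_0$ differ by at most

$$\frac{C'\,[1+(b/d)^{3/2}]}{\ln[(p_2-p_c)/(p_1-p_c)]}.$$

This tends to zero as $p_1\to p_c$. It is a statement about chords: we have not shown pointwise convergence of $t(p)$ at the threshold. Nor have we shown that $t_0$ exists in three dimensions, or that it is the same for Voronoi and cubic networks.

In conclusion, tunneling between neighboring hard spheres leaves the critical exponent of the underlying network unchanged, in any Gibbs state and with all geometric correlations retained. On the cubic lattice, the large exponents found at a finite distance from the threshold are given, to leading order in $(a-b)/d$, by the explicit function (10) of the distance distribution.

---

[1] C. Grimaldi and I. Balberg, Phys. Rev. Lett. **96**, 066602 (2006).

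[2] P. M. Kogut and J. P. Straley, J. Phys. C **12**, 2151 (1979). For the exponent when the mean resistance diverges, see O. Stenull and H. K. Janssen, arXiv:cond-mat/0105214.

[3] I. Balberg, Phys. Rev. Lett. **59**, 1305 (1987).

[4] S. Torquato, B. Lu, and J. Rubinstein, Phys. Rev. A **41**, 2059 (1990).

[5] N. Johner, P. Ryser, C. Grimaldi, and I. Balberg, Phys. Rev. B **75**, 104204 (2007).

[6] N. Johner, C. Grimaldi, I. Balberg, and P. Ryser, Phys. Rev. B **77**, 174204 (2008).

[7] I. Balberg, Phys. Rev. Lett. **119**, 080601 (2017).

[8] A. Rousselle, arXiv:1305.4878 and arXiv:1412.5033; A. Faggionato, arXiv:2108.11258; A. Faggionato and C. Tagliaferri, arXiv:2603.22562.

[9] V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B **4**, 2612 (1971). For tunneling composites, see G. Ambrosetti *et al.*, arXiv:1004.4728.

[10] K. M. Golden and S. M. Kozlov, in *Homogenization* (World Scientific, 1999); A. Faggionato, arXiv:2301.06318.

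[11] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Chaps. 5 and 7.

[12] B. Dembin, *Regularity of the time constant for a supercritical Bernoulli percolation*, arXiv:1803.03141, Sec. 4, where the estimates are stated uniformly in the percolation parameter.

[13] K.-O. Widman, Manuscripta Math. **5**, 299 (1971).
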